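\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{\Large Hamilton paths with prescribed ends in extended semicomplete digraphs: a polynomial algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extended semicomplete digraph arises from a semicomplete digraph by replacing its vertices with independent sets. In 1992, Bang-Jensen, Manoussakis and Thomassen gave a polynomial algorithm for Hamilton paths with prescribed first and last vertices in semicomplete digraphs. Bang-Jensen and Gutin conjectured that there is also such an algorithm for extended semicomplete digraphs. We prove that there is. The proof rests on a description of the cycles that cannot be inserted into a given path.
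\end{abstract}

\section{Introduction}
Digraphs are finite and loopless, and may have cycles of length $2$. Paths and cycles are directed. If $uv$ is an arc, then $u$ {\it dominates} $v$, written $u\to v$. The tail and head of an arc $e$ are $t(e)$ and $h(e)$. Vertices $u$ and $v$ are {\it twins}, written $u\sim v$, if they have the same in-neighbors and the same out-neighbors. A digraph is {\it semicomplete} if any two of its vertices are adjacent, and {\it extended semicomplete} if any two non-adjacent vertices are twins. An {\it instance} $(D,x,y)$ consists of an extended semicomplete digraph and two distinct vertices. It is {\it solvable} if $D$ has a Hamilton path from $x$ to $y$. A {\it factor} of the instance is an $(x,y)$-path together with zero or more cycles, all disjoint and covering $V(D)$. One can find a factor, or show that none exists, by bipartite matching. Other terminology follows \cite{BG}.

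Our subject is the complexity of deciding whether an instance is solvable. Every $4$-strong semicomplete digraph has a Hamilton path from any vertex to any other \cite{Th}. In the extended class, a factor and high connectivity together are not enough, and the reason for failure need not lie near $x$ or $y$.

\begin{exam}\label{ex:one}
Take independent sets $V_1,V_2,V_3$ of size $r$ with all arcs from $V_1$ to $V_2$, from $V_2$ to $V_3$ and from $V_3$ to $V_1$. Add a vertex $x$ dominated by all other vertices and a vertex $y$ dominating all other vertices. Finally add $xy$, and add $xv$ and $vy$ for all $v\in V_1$.
\end{exam}

\begin{exam}\label{ex:two}
In the sequence $u_0,Y_0,u_1,Y_1,\ldots,Y_{m-1},u_m,Z$, let the $u_i$ be vertices and the other terms independent sets of size $r$. Each vertex dominates all vertices in earlier terms. Add the arcs $u_iu_{i+1}$ and all arcs from $Y_0$ to $Z$. Put $x=u_0$ and $y=u_m$.
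\end{exam}

Both instances have factors. The first is $r$-strong, but a path covering $V_1\cup V_2\cup V_3$ cannot have both ends in $V_1$. In the second, let $S$ be the union of the terms up to $Y_i$. A solution starts in $S$ and enters $S$ at every vertex of $Y_i$. So it leaves $S$ at least $r+1$ times, which forces the arc $u_iu_{i+1}$. As this holds for every $i$, there is no solution. The set $S$ is of the following kind.

\begin{definition}
A vertex set $S$ is {\it sealed by} $Z$ if every arc leaving $S$ ends in $Z$.
\end{definition}

One step of our proof resembles an argument that Li \cite{Li} used for properly colored cycles. There, a failed attempt to extend a cycle forces a pattern that propagates around the cycle. The patterns then produce a {\it degenerate set}, which is the colored form of a set that no arc enters. Here, a failed attempt to insert a cycle into a path propagates in the same way and produces sealed sets. Their exits are either few, or exactly as numerous as some class of twins.

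\begin{theorem}\label{thm:main}
There is a polynomial algorithm which, given an extended semicomplete digraph $D$ and distinct vertices $x,y$, finds a Hamilton path from $x$ to $y$ or reports correctly that none exists.
\end{theorem}

Section \ref{sec:rel} places this result among earlier ones. The structural lemmas are in Section \ref{sec:pre}, and Section \ref{sec:proof} completes the proof.

\section{Related results and consequences}\label{sec:rel}
When no ends are prescribed, the answer has long been known. The next theorem is the only earlier result that we use without proof.

\begin{theorem}[Gutin; see \cite{BG,Gu}]\label{thm:Gutin}
An extended semicomplete digraph has a Hamilton cycle if and only if it is strong and its vertices can be covered by disjoint cycles. Such a cycle can be found in polynomial time.
\end{theorem}

Hamiltonicity is polynomial for all semicomplete multipartite digraphs \cite{BGY}. Bang-Jensen, Gutin and Huang \cite{BGH1} treated Hamilton paths between two given vertices of an extended tournament, when either direction is allowed. For a prescribed direction, the closest earlier result is the following.

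\begin{theorem}[Bang-Jensen, Manoussakis and Thomassen \cite{BMT}]
Solvability can be decided in polynomial time when $D$ is semicomplete.
\end{theorem}

\begin{conjecture}[Bang-Jensen and Gutin \cite{BG}; see {\cite[Conjecture 1.2]{BYZ}}]
A Hamilton $(x,y)$-path can be found in polynomial time, whenever one exists, in extended semicomplete digraphs and in locally semicomplete digraphs.
\end{conjecture}

Bai, Yan and Zhou \cite{BYZ} recently studied paths with prescribed ends in semicomplete and locally semicomplete digraphs. Theorem \ref{thm:main} settles the conjecture for extended semicomplete digraphs. We make no claim about the other class, and we do not optimize the degree of the polynomial. Splitting at small separators goes back to \cite{BMT}. The idea of identifying a subproblem by a few vertices of a path appears in the disjoint paths algorithm of Chudnovsky, Scott and Seymour \cite{CSS}, which does not require the paths to cover the digraph.

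\begin{cor}
Let $T$ be a semicomplete digraph with distinct vertices $x,y$, and let integers $1\le p(v)\le q(v)$ be given in unary. One can decide in polynomial time whether some $(x,y)$-walk visits every vertex $v$ at least $p(v)$ and at most $q(v)$ times.
\end{cor}
\begin{proof}
Replace $v$ by an independent set of size $p(v)$ that dominates a transitive tournament of order $q(v)-p(v)$. This digraph can be partitioned into $s$ paths exactly when $p(v)\le s\le q(v)$, and each vertex of the independent set starts one of them. For $y$ use the reversed digraph. Apply Theorem \ref{thm:main} to a vertex of the independent set of $x$ and one of the independent set of $y$.
\end{proof}

In \cite{Li}, an edge-colored complete graph is {\it degenerate} if some function $f$ satisfies $col(uv)\in\{f(u),f(v)\}$ for all edges $uv$.

\begin{cor}
Given such a graph and $f$, suppose that between any two classes of $f$ only one color appears. One can decide in polynomial time whether a given edge lies on a properly colored Hamilton cycle.
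\end{cor}
\begin{proof}
Put $u\to v$ when $col(uv)=f(u)\ne f(v)$. This digraph is extended semicomplete. On a properly colored cycle, each vertex $u$ meets at most one edge of color $f(u)$. By counting, the properly colored cycles are exactly the directed ones. A Hamilton cycle through an arc $yx$ is a Hamilton $(x,y)$-path plus that arc.
\end{proof}

\section{Preliminaries}\label{sec:pre}
All digraphs below are extended semicomplete, and all constructions run in polynomial time. The first lemma is a form of the path-merging property \cite{BJ}.

\begin{lemma}\label{lem:merge}
Let two $(s,t)$-paths be internally disjoint, with no inner vertex of one a twin of an inner vertex of the other. Then some $(s,t)$-path covers their union and keeps the order of each.
\end{lemma}
\begin{proof}
We may assume that both have inner vertices. Their first inner vertices $p,q$ are adjacent, say $p\to q$. Take the arc $sp$ and apply induction with $p$ in place of $s$.
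\end{proof}

Let $P=u_0u_1\cdots u_m$, with $m\ge1$, be disjoint from a cycle $C$. Write $v^+$ and $v^-$ for the successor and predecessor of $v$ on $C$. We say that $P$ {\it absorbs} $C$ if some $(u_0,u_m)$-path covers $V(P)\cup V(C)$ and keeps the order of $P$. The cycle {\it links} $w$ to $w'$ if $w\to v^+$ and $v\to w'$ for some $v\in V(C)$. If $w'$ has no twin on $C$ and $C$ does not link $w$ to $w'$, then
\begin{equation}\label{eq:prop}
w\to v\quad\text{implies}\quad w'\to v^-\qquad(v\in V(C)).
\end{equation}
The cycle is {\it stuck} if it links no $u_i$ to any $u_j$ with $i<j$.

\begin{lemma}\label{lem:stuck}
If $C$ is not stuck, then $P$ absorbs it. If $C$ is stuck, then no $u_i$ has a twin on $C$, and there are integers $a=a(C)$ and $b=b(C)$ with $0\le a\le b+1\le m+1$ such that $u_i$ has an out-neighbor on $C$ exactly when $i\ge a$, and an in-neighbor on $C$ exactly when $i\le b$.
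\end{lemma}
\begin{proof}
If some $u_i$ has a twin on $C$, then $C$ links two consecutive vertices of $P$ and can be inserted between them. Otherwise the first assertion follows from Lemma \ref{lem:merge}. The rest follows from (\ref{eq:prop}) and its reverse, since every $u_i$ is adjacent to all of $C$.
\end{proof}

Write $C\succ C'$, and say that $C$ is {\it above} $C'$, if every vertex of $C$ dominates every vertex of $C'$ and there is no arc back. A {\it shortcut} is an arc $u_iu_j$ with $j\ge i+2$. A factor with path $P$ is {\it normal} if the following hold.
\begin{itemize}
\item[(N1)] Its cycles are linearly ordered by $\succ$.
\item[(N2)] Every cycle is stuck, and $b(C')\le a(C)$ whenever $C\succ C'$.
\item[(N3)] If $C=C'$ or $C\succ C'$, no shortcut $u_iu_j$ has $i<b(C')$ and $j>a(C)$.
\item[(N4)] If $a(C)=b(C)+1$, there are not both a shortcut entering $u_{a(C)}$ and a shortcut leaving $u_{b(C)}$.
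\end{itemize}

\begin{lemma}\label{lem:normal}
Every factor can be transformed into a normal one.
\end{lemma}
\begin{proof}
We repair the first condition that fails. Each repair lowers the number of cycles, or keeps that number and shortens $P$.

For (N1), apply Theorem \ref{thm:Gutin} to the strong components of $D-V(P)$. Twins on two cycles would give arcs in both directions, so distinct components are related by $\succ$.

For (N2), absorb a cycle that is not stuck. If $C\succ C'$ and $a(C)<b(C')$, some path leads from $u_{a(C)}$ through all of $C$ and then all of $C'$ to $u_{b(C')}$. Merge it into $P$ by Lemma \ref{lem:merge}.

For (N3), use the shortcut and release $R=u_{i+1}\cdots u_{j-1}$. If $C\ne C'$, then $R,C,C'$ can be traversed in turn by one cycle. Let $C=C'$. If $i+1<a$, all of $C$ dominates $u_{i+1}$, and $u_{j-1}$ has an out-neighbor on $C$, so $R$ can be inserted into $C$. The case $j-1>b$ is symmetric. Otherwise every $u\in V(R)$ has $v\to u\to v^+$ for some $v$, and we use multi-insertion \cite{BGH2}. Choose $v$ for the first vertex of $R$, insert between $v$ and $v^+$ the longest initial segment whose last vertex dominates $v^+$, and repeat. No arc of $C$ is needed twice.

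For (N4), given shortcuts $u_iu_a$ and $u_bu_j$, use the path
\[u_0\cdots u_i\,u_a\cdots u_{j-1}\,C\,u_{i+1}\cdots u_b\,u_j\cdots u_m.\qedhere\]
\end{proof}

Fix a cycle $C$ of a factor satisfying (N1) and (N2). Let $L_k$ consist of $u_0,\ldots,u_{k-1}$ and the vertices of the cycles below $C$. For $i<j$, let $I(C,i,j)$ be the instance from $u_i$ to $u_j$ induced by $V(C)\cup\{u_i,\ldots,u_j\}$.

\begin{lemma}\label{lem:cut}
Let $C$ be a cycle of a normal factor.
\begin{itemize}
\item[(a)] If $b\ge0$ and $a\le m$, then $L_k$ is sealed by $\{u_k\}$ for some $k\in\{a,b\}$. If $a\le b$, we may take $k=a$.
\item[(b)] If the instance is solvable, then $a<b$ and $I(C,a,b)$ is solvable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $a\le b$ this is immediate from (N2) and (N3). Let $a=b+1$. By the same conditions, $k=a$ can fail only if a shortcut leaves $u_b$ or some $C''\succ C$ has $a(C'')=b$. Likewise, $k=b$ can fail only if a shortcut enters $u_a$ or some $C'\prec C$ has $b(C')=a$. Two such shortcuts contradict (N4), a shortcut and a cycle contradict (N3), and two cycles contradict (N2).

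(b) If $b=-1$, no path from $C$ to $y$ avoids $x$. The case $a=m+1$ is symmetric. So (a) applies, and a solution visits exactly the vertices of $L_k$ before $u_k$. If $a=b+1$, all arcs leaving $C$ end in $L_k\cup\{u_k\}$, so the solution could not leave $C$. Hence $a\le b$, and we take $k=a$. By symmetry, the solution visits after $u_b$ exactly the later vertices of $P$ and the cycles above $C$. Its segment from $u_a$ to $u_b$ therefore covers exactly $V(C)\cup\{u_a,\ldots,u_b\}$.
\end{proof}

For arcs $e,f$ write $e\leadsto f$ if $t(e)\to h(f)$. A {\it chain} is a sequence $e_0\leadsto\cdots\leadsto e_r$ of arcs of $C$, with $r\ge0$. A chain can be shortened until its arcs are distinct. To {\it switch} it, we then delete its arcs and add the arcs $t(e_{s-1})h(e_s)$. This covers $V(C)$ by a path from $h(e_0)$ to $t(e_r)$ and some cycles.

A set $\Lambda\subseteq E(C)$ is {\it closed} if no chain leaves it. Then any arc of $D[V(C)]$ starting at a tail of $\Lambda$ ends at a head of $\Lambda$. It follows that, among the vertices of $C$, the sets of tails and of heads of $\Lambda$ are both closed under taking twins. Suppose that $\emptyset\ne\Lambda\ne E(C)$, and let $Y(\Lambda)$ be the set of tails of $\Lambda$ that are not heads of $\Lambda$. This set is nonempty and independent, so its vertices are twins. Every maximal subpath of $C$ in $\Lambda$ starts in $Y(\Lambda)$, and every maximal subpath outside $\Lambda$ ends there.

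An index $k$ is {\it inner} if $a+2\le k\le b-1$. An arc of $C$ is a {\it $k$-source} if its head is dominated by some $u_i$ with $i<k$. It is a {\it $k$-sink} if its tail dominates some $u_j$ with $j>k$. An inner index $k$ is {\it tight} if no chain leads from a $k$-source to a $k$-sink. In that case, let $\Lambda_k$ be the largest and $\Lambda'_k$ the smallest closed set containing all $k$-sources and no $k$-sink. Thus $\Lambda_k$ consists of the arcs from which no chain reaches a $k$-sink, and $\Lambda'_k$ of the arcs reached from $k$-sources. Let $A_k$ and $A'_k$ be their sets of tails.

\begin{lemma}\label{lem:thin}
If an inner index $k$ is not tight, we can either absorb $C$ into $P$, or partition $V(C)$ into nonempty sets $A_k,\{z_k\},B_k$ such that
\begin{itemize}
\item[(i)] no arc goes from $A_k$ to $B_k\cup\{u_j:j>k\}$, or from $\{u_i:i<k\}$ to $B_k$;
\item[(ii)] $C$ runs through all of $A_k$, then $z_k$, then all of $B_k$;
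\item[(iii)] every vertex of $B_k$ dominates every vertex of $A_k$.
\end{itemize}
\end{lemma}
\begin{proof}
Add to $D[V(C)]$ a vertex $x^*$ dominated by all other vertices and a vertex $y^*$ dominating all other vertices. Add also $x^*v$ whenever $v$ is dominated by some $u_i$ with $i<k$, and $vy^*$ whenever $v$ dominates some $u_j$ with $j>k$. Switching a chain from a $k$-source to a $k$-sink gives a factor of this instance from $x^*$ to $y^*$. Make it normal, and let $x^*Qy^*$ be its path. Then $Q$ is nonempty, and $u_sQu_t$ is a path for some $s<k<t$. If the factor has no cycle, Lemma \ref{lem:merge} absorbs $C$.

Suppose that it has at least two cycles. Apply Lemma \ref{lem:cut}(a) to the highest one. We get a set $L$ that contains all other cycles, misses the highest one, and is sealed by a single vertex $z$ of $x^*Qy^*$. As $C$ leaves $L$, we have $z\in V(Q)$. Put $z_k=z$ and $A_k=L\setminus\{x^*\}$, and let $B_k$ be the rest of $C$. Then (i) holds, and (ii) follows. If $v\in A_k$ and $w\in B_k$ were twins, then $v^-\to w$ and $v\to w^+$. This would force $v$ to be the first vertex of $A_k$ and $w$ the last vertex of $B_k$, which are adjacent. So (iii) holds.

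It remains to absorb $C$ when there is exactly one cycle $K$. No vertex of $P$ or $Q$ has a twin on $K$, and $K$ links no vertex of $Q$ to a later one. We are done if $K$ links
\begin{itemize}
\item some $u_i$ to some $u_j$ with $i<j$, or
\item $u_{k-1}$ or $u_k$ to a vertex $q$ of $Q$, or
\item a vertex $q$ of $Q$ to $u_k$.
\end{itemize}
In the first case, merge $K$ and then $Q$ into $P$. In the second, follow $P$ to the linked vertex $u_i$, traverse $K$, follow $Q$ from $q$, and finish along $P$ from $u_t$. Then use Lemma \ref{lem:merge} to add the initial segment of $Q$, and afterwards $u_{i+1}\cdots u_{t-1}$. The third case is symmetric.

Assume that none of these links exists. Let $X(w)$ be the set of out-neighbors of $w$ on $K$, and take predecessors along $K$. By (\ref{eq:prop}), every $q\in V(Q)$ satisfies
\[X(q)^-\subseteq X(u_k)\quad\text{and}\quad X(u_k)^-\subseteq X(q).\]
So $X(q)=X(u_k)^-$, and $X(u_k)$ is invariant under a shift by two. It is nonempty because $C$ has an arc from $Q$ to $K$. It is not all of $V(K)$, because $C$ has an arc from $K$ to $Q$ and $K$ does not link $u_k$ to $Q$. Hence $X(u_k)$ consists of every second vertex of $K$, and $X(q)$ is its complement.

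If $q$ preceded $q'$ on $Q$, we would have $X(q)^-\subseteq X(q')=X(q)$, which is false. So $Q$ is a single vertex $q$. Moreover $X(u_{k-1})^-\subseteq X(u_k)\cap X(q)=\emptyset$, and then $X(u_{k-2})=\emptyset$ too. But $k-2\ge a$, so $u_{k-2}$ dominates a vertex of $C$, and by (\ref{eq:prop}) $u_{k-1}$ dominates its predecessor on $C$. One of these two vertices lies on $K$, a contradiction.
\end{proof}

The last two lemmas concern tight indices.

\begin{lemma}\label{lem:split}
Let $u_i\cdots u_j$ contain no shortcut, and let $k$ be tight with $i<k<j$. If $I(C,i,j)$ is solvable, then so is $I(C,i,k)$ or $I(C,k,j)$.
\end{lemma}
\begin{proof}
Put $Y=Y(\Lambda_k)$ and $S=A_k\cup\{u_i,\ldots,u_{k-1}\}$. Let $Z$ be the set of heads of $\Lambda_k$ outside $A_k$. Given a solution, let $R^-$ be the set of its arcs with tail in $S$, and $R^+$ the set of its other arcs. The possible heads of $R^-$ are the heads of $\Lambda_k$ and $u_{i+1},\ldots,u_k$. There are exactly $|S|$ of them, so all are used. Thus $R^-$ forms paths from $Y\cup\{u_i\}$ to $Z\cup\{u_k\}$, and $R^+$ forms paths from $Z\cup\{u_k\}$ to $Y\cup\{u_j\}$.

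Suppose that $R^-$ joins $u_i$ to $u_k$. Then $R^+$ joins $u_k$ to $Y$, since the solution must visit $Y$. So $\Lambda_k\cup R^+$ is a factor of $I(C,k,j)$ whose path meets $Y$. Otherwise $R^-$ joins $u_i$ to $Z$, and $R^-\cup(E(C)\setminus\Lambda_k)$ is a factor of $I(C,i,k)$ whose path meets $Y$. In either case every cycle of the factor also meets $Y$, and Lemma \ref{lem:stuck} absorbs them all.
\end{proof}

\begin{lemma}\label{lem:two}
Let $k$ and $k+1$ be tight, $w\in Y(\Lambda_k)$ and $w'\in Y(\Lambda'_{k+1})$. Suppose that a chain $e_0\leadsto\cdots\leadsto e_r$, with $p=h(e_0)$ and $q=t(e_r)$, satisfies
\[u_k\to p\to w',\qquad w\to q\to u_{k+1},\qquad p\not\sim w.\]
Then $P$ absorbs $C$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_k$ and $\Lambda'=\Lambda'_{k+1}$. The chain lies in $\Lambda'\setminus\Lambda$. Switch it, and insert the resulting $(p,q)$-path $Q$ between $u_k$ and $u_{k+1}$. Since $p\to w'$, the arc of $C$ leaving $p$ is outside $\Lambda'$. So $Q$ begins with unchanged arcs outside $\Lambda'$, which lead to a vertex $v'\in Y(\Lambda')$. Similarly $Q$ ends with arcs of $\Lambda$, starting at a vertex $v\in Y(\Lambda)$.

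Let $K$ be one of the resulting cycles. If $K$ contains an arc of $\Lambda$ or of $E(C)\setminus\Lambda'$, then it contains a twin of $v$ or $v'$. Otherwise both arcs of $C$ at each vertex $c$ of $K$ lie in $\Lambda'\setminus\Lambda$. By closedness, $v\not\to c$ and $c\not\to v'$, and $c$ is a twin of neither. Hence $v'\to c\to v$. In particular, the arc of $C$ entering $v$ lies in $\Lambda'$. Since $v\ne p$, it follows that $v$ comes after $v'$ on $Q$, and $K$ links $v'$ to $v$. So no resulting cycle is stuck, and all can be absorbed in turn.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The algorithm branches on the second vertex of a solution and records the subproblems on which it has failed. We first give each subproblem a signature. Theorem \ref{thm:equiv} shows that the signature determines solvability, and Theorem \ref{thm:count} that there are few signatures. Throughout, $(D,x,y)$ is fixed and $n=|V(D)|$.

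A factor is {\it clean} if it satisfies (N1) and (N2), the hypothesis of Lemma \ref{lem:two} holds nowhere, and each non-tight inner index of each cycle is equipped with a partition as in Lemma \ref{lem:thin}. A factor satisfying (N1) can be made clean by absorbing some of its cycles, keeping the order of $P$.

Let $C$ be a cycle of a clean factor $F$, with $a<b$. Its {\it cut indices} are $a$, $b$ and the inner indices. Those that are not tight are called {\it thin}. We put $A_a=B_b=\emptyset$ and $B_a=A_b=V(C)$, and $A'_k=A_k$ for thin $k$. Let
\[W_k=L_k\cup A_k,\qquad W'_k=L_k\cup A'_k.\]
For thin $k$, at most three arcs of $F$ have exactly one end in $W_k$.

A {\it piece} is a triple $(C,i,j)$ with $a\le i<j\le b$ and no tight index strictly between $i$ and $j$. Let $k=i$ if $i$ is tight or $i=a$, and otherwise let $k$ be the largest cut index below $i$. Let $k'=j$ if $j$ is tight or $j=b$, and otherwise let $k'=j+1$. Then $k\ge i-2$. Define
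\[O=\{e\in E(C):t(e)\in A_k\},\qquad
O'=\begin{cases}E(C)\setminus\Lambda'_{k'}&\text{if $k'$ is tight,}\\ \{e\in E(C):h(e)\in B_{k'}\}&\text{if $k'$ is thin.}\end{cases}\]
Let $N$ consist of the arcs of $u_i\cdots u_j$ and the arcs of $C$ outside $O\cup O'$. Let $T$ and $H$ be its sets of tails and heads. Let $S$ and $S'$ be the sets of vertices incident with $O$ and $O'$. Form an undirected graph $G$ from the vertex set $T\cup H$ as follows. For each of $S,S'$ that is nonempty, add a new vertex joined to its elements in $T\cup H$. Join the two new vertices if $S\cap S'\ne\emptyset$. The {\it signature} of the piece is $(u_i,u_j,T,H,G)$.

\begin{theorem}\label{thm:equiv}
For a piece $(C,i,j)$ of a clean factor, the solvability of $I(C,i,j)$ depends only on its signature.
\end{theorem}
\begin{proof}
We show that $I(C,i,j)$ is solvable if and only if there is a set $M$ of arcs matching $T$ onto $H$ such that $G+M$ is connected.

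Given $M$, the set $M\cup O\cup O'$ is a factor of $I(C,i,j)$. If $k$ is thin, $S$ lies on a single member of this factor. If $k$ is tight, every member meeting $S$ contains one of the twins in $Y(\Lambda_k)$. The same holds for $S'$. As $G+M$ is connected, every cycle is joined to the path by a sequence of members in which consecutive ones contain twins. Lemma \ref{lem:stuck} absorbs the cycles one after another.

Conversely, let $R$ be a solution. If $k$ is tight, every arc of $R$ starting at a tail of $O$ ends at a head of $O$. So $R$ matches the tails of $O$ onto its heads. If $k$ is thin and inner, then $k<i$, and $A_k$ is sealed by $\{z_k\}$ in the instance. Hence $R$ passes through $A_k$ once and then reaches $z_k$. It enters $A_k$ from a vertex other than $z_k$, which dominates all of $A_k$. We may therefore replace this passage by that of $C$, and assume that $O\subseteq R$.

The symmetric argument applies to $O'$. If both indices are thin, then $A_k\cap B_{k'}=\emptyset$, because $u_i$ dominates $A_k$ and has no arc to $B_{k'}$. So the second replacement keeps the arcs of $O$. Now the arcs of $R$ with tail in $T$ match $T$ onto $H$, and every other arc of $R$ lies inside $S$ or inside $S'$. This gives the required $M$.
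\end{proof}

\begin{theorem}\label{thm:count}
The pieces of all clean factors of $(D,x,y)$ have at most $n^{O(1)}$ signatures in total.
\end{theorem}
\begin{proof}
All counts range over clean factors $F$ and their cycles $C$.

\begin{claim}\label{cl:W}
For thin $k$, the set $W_k$ takes $n^{O(1)}$ values.
\end{claim}
\begin{proof}
The case $k=b$ is symmetric to $k=a$, so let $k<b$. Every vertex of $B_k$ dominates all of $W_k$, and there is no arc back. Some $c\in B_k$ has no arc to any $u_j$ with $j>k+1$. Indeed, choose an arc $cv$ of $C$ as follows. For $k=a$, let $v$ be dominated by $u_a$. Otherwise let $v$ be the first vertex of $A_k$, which is dominated by $u_{k+1}$. As $C$ is stuck, $c$ has the stated property. Thus the out-neighbors of $c$ lie in $W_k\cup B_k\cup X$, where $X$ consists of $u_k$, $u_{k+1}$ and, if it is defined, $z_k$.

Consider two choices $(W^1,B^1)$ and $(W^2,B^2)$ with the same $c$ and $X$. Then $W^1\setminus W^2\subseteq B^2$ and $W^2\setminus W^1\subseteq B^1$. If both differences were nonempty, there would be an arc from $W^1$ to $B^1$. So the two sets are nested, and $W_k$ is determined by $c$, $X$ and $|W_k|$.
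\end{proof}

For cut indices $k<k'$, let $E(k,k')$ be the set of arcs of $F$ with tail in $W'_{k'}\setminus W_k$. The {\it profile} of a set of arcs is the pair formed by its sets of tails and heads.

\begin{claim}\label{cl:E}
Let $k<k'\le k+7$. Suppose that $k'=k+1$ or that some cut index in $[k,k']$ is thin. Then $E(k,k')$ has $n^{O(1)}$ profiles.
\end{claim}
\begin{proof}
Fix the following data, for which Claim \ref{cl:W} leaves $n^{O(1)}$ choices:
\begin{itemize}
\item the indices $k,k'$, the vertices $u_{k-1},\ldots,u_{k'+1}$ (as far as they exist), and which indices in $[k,k']$ are tight or thin;
\item for each thin $l\in[k,k']$, the set $W_l$ and the arcs of $F$ with exactly one end in it, recording for each arc whether it is on $C$ and whether its tail is in $W_k$ and in $W'_{k'}$;
\item a vertex $w\in Y(\Lambda_k)$ if $k$ is tight, and a vertex $w'\in Y(\Lambda'_{k'})$ if $k'$ is tight.
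\end{itemize}
Call the listed arcs, and the arcs of $P$ between $u_{k-1}$ and $u_{k'+1}$, {\it fixed}. We show that two choices $(F_1,C_1)$ and $(F_2,C_2)$ with the same data give the same profile.

A non-fixed arc of $F$ that is not on $C$ is {\it under} if it lies in $L_k$, and {\it over} otherwise. Call an arc {\it low} if $k$ is tight and $w$ dominates its head. Call it {\it high} if $k'$ is tight and its tail dominates $w'$. The definition of the closed sets gives the following in each factor.
\begin{itemize}
\item[(1)] If $k$ is tight, arcs that are under are low, and low arcs have their tail in $W_k$. If $k'$ is tight, arcs that are over are high, and high arcs have their tail outside $W'_{k'}$.
\item[(2)] Let $W=W_k$ with $k$ tight, or $W=W'_{k'}$ with $k'$ tight. If $e\leadsto f$ for non-fixed arcs with $t(e)\in W$ and $t(f)\notin W$, then $e$ is under and $f$ is over.
\end{itemize}
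For (2), note that an arc from a tail of the closed set ends at a head of that set, at a vertex of $P$ not later than the cut index, or in a lower cycle. Also, an arc from $L_k$ to $C$ ends at the head of a $k$-source.

Regard $F_1$ and $F_2$ as perfect matchings from $V(D)\setminus\{y\}$ to $V(D)\setminus\{x\}$. Their union splits into {\it orbits}, which are the common arcs and the alternating cycles. In an orbit, the arcs of each factor form a closed $\leadsto$-sequence. An orbit other than a fixed arc lies on one side of each fixed set $W_l$. Call an orbit {\it central} if it has no low or high arc.

Let $e$ be a non-fixed arc of $E(k,k')$ in $F_1$. It lies on $C_1$. Choose a chain through $e$ as follows. If $k$ is thin, the chain ends at $e$. If $k$ is tight, follow a chain from $e$ towards a $k$-sink. Stop at the first $k$-sink or, when $k'$ is thin, at an earlier arc with exactly one end in $W_{k'}$. The last arc is then a fixed arc outside $\Lambda_k$, or its tail dominates one of $u_{k+1},\ldots,u_{k'}$. Extend the chain backwards in the symmetric way. So if $k'$ is tight, its first arc is a fixed arc in $\Lambda'_{k'}$, or its head is dominated by one of $u_k,\ldots,u_{k'-1}$. All non-fixed arcs of the chain lie in $E(k,k')$.

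We show that the orbits of these non-fixed arcs are central. Suppose first that some $l\in[k,k']$ is thin. The set $W_l$ separates the arcs that are under from those that are over, so no step as in (2) occurs within an orbit. Hence the $F_1$-arcs of our orbits stay in $E(k,k')$, and (1) gives the assertion.

Now let $k$ and $k'=k+1$ be tight. Write the chain as $e_0\leadsto\cdots\leadsto e_r$. Since $F_1$ is clean, Lemma \ref{lem:two} gives
\[h(e_0)\not\to w',\quad\text{or}\quad h(e_0)\sim w,\quad\text{or}\quad w\not\to t(e_r).\]
In the third case, reverse all arcs and argue as in the first. In the first two cases, $h(e_0)$ is neither later than $u_{k+1}$ on the path of $F_2$ nor on a cycle above $C_2$. As $u_k\to h(e_0)$, the $F_2$-arc entering $h(e_0)$ has its tail in the set $W'_{k'}$ of $F_2$.

Suppose inductively that this holds for $h(e_s)$. List the $F_1$-arcs of the orbit of $e_s$ as $g_0=e_s,g_1,\ldots$, so that its $F_2$-arcs are $f_p=t(g_{p+1})h(g_p)$. Then $g_{p+1}\leadsto g_p$ and $f_p\leadsto f_{p+1}$. If the orbit is not central, let $g_p$ be the first low or high arc; we have $p\ge1$. By (1) and (2) in $F_1$, the tails of $g_0,\ldots,g_p$ are outside $W_k$, so $g_p$ is high. None of $f_0,\ldots,f_{p-1}$ is low. By (1) and (2) in $F_2$, their tails are all in $W'_{k'}$. But $f_{p-1}$ has the same tail as $g_p$ and so is high, a contradiction. Thus the orbit is central. By (1) its $F_2$-arcs lie on $C_2$, and by closedness they lie in $\Lambda'_{k'}$. Since $t(e_s)\to h(e_{s+1})$, the induction continues.

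In every case, the $F_2$-arcs of our orbits are neither under nor over. For a tight side this follows from (1), and for a thin side from the fixed set $W_k$ or $W_{k'}$. So they lie on $C_2$. Replace each arc of the chain by a walk along the $F_2$-arcs of its orbit. We obtain a chain on $C_2$ with the same first head and last tail, passing through the $F_2$-arcs that enter $h(e)$ and leave $t(e)$. By the choice of its ends, these two arcs belong to $E(k,k')$ in $F_2$. So one profile is contained in the other, and symmetry gives equality.
\end{proof}

Now take a piece $(C,i,j)$ with its indices $k,k'$. The set $N$ differs from $E(k,k')$ in $O(1)$ arcs. If $k'\le k+7$, Claim \ref{cl:E} applies, since $k+1$ is thin whenever $k$ is tight and $k'\ge k+2$.

If $k'\ge k+8$, then $l=k+3$ and $l'=k'-3$ lie strictly between $i$ and $j$, and are thin. The vertex $u_{k+1}$ dominates $A_k$ and has no arc to $B_l$, so $W_k\setminus W_l\subseteq\{z_l\}$. Similarly $W_l\setminus W_{l'}\subseteq\{z_{l'}\}$. The vertex $u_{l'+1}$ dominates $A_{l'}$, so every arc of $C$ with head in $A_{l'}$ is a $k'$-source, and $|W_{l'}\setminus W'_{k'}|\le1$. Hence $E(k,k')$ differs in $O(1)$ arcs from
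\[E(k,l)\cup E(l,l')\cup E(l',k').\]
The middle set has $n^{O(1)}$ profiles by Claim \ref{cl:W}, and the other two by Claim \ref{cl:E}. So $(T,H)$ takes $n^{O(1)}$ values.

It remains to count the graphs $G$. Consider $v\in H\setminus(T\cup\{u_j\})$. Its outgoing arc on $C$ lies in $O\cup O'$. It lies in $O$ exactly when $v$ is a twin of a chosen vertex of $Y(\Lambda_k)$, for tight $k$, or is the first vertex of $A_k$, for thin $k$. For such $v$, membership of the arc in $O'$ is constant on twins if $k'$ is tight, and holds only for $v=z_{k'}$ if $k'$ is thin. The vertices of $T\setminus(H\cup\{u_i\})$ are symmetric, and no other vertex of $T\cup H$ is in $S\cup S'$. So $G$ is determined by $T$, $H$, and $O(1)$ further vertices and bits.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We keep a list $\mathcal B$ of signatures of unsolvable pieces, initially empty, and work in rounds. During a round we hold a clean factor of $(D,x,y)$. Each cycle $C$ has a {\it window} $u_i\cdots u_j$, which is a subpath of $P$ without shortcuts and with $a(C)\le i<j\le b(C)$. The windows are arc-disjoint. With $C$ we store the signature of a piece whose instance is $I(C,i,j)$.

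An {\it attempt} is made on one of two kinds of instance. At the start of a round it is made on $(D,x,y)$. Later it is made on the instance obtained from some $I(C,i,j)$ by deleting $u_i$ and choosing an out-neighbor $v\ne u_j$ of $u_i$ as the new first vertex. It has three steps.
\begin{enumerate}
\item Find a normal factor of the instance. Fail if there is none, or if one of its cycles has $a\ge b$. Otherwise give each of its cycles the window from index $a$ to index $b$ of its path. By (N3), this window has no shortcut.
\item Substitute the new factor, preceded by $u_i$, for $C$ and its window. At the start of a round, simply take the new factor. Then make the resulting factor of $(D,x,y)$ clean.
\item For each new cycle that has not been absorbed, cut its window at the tight indices. Choose one of the resulting pieces whose signature is not in $\mathcal B$. Make it the window, and store its signature. Fail if for some cycle there is no such piece.
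\end{enumerate}
A failed attempt is undone.

Step 2 preserves the stated properties. By (N2), the inner vertices of the old window dominate all cycles below $C$, are dominated by all cycles above $C$, and have no opposite arcs to them. So (N1) holds after the substitution. Next, suppose that cleaning places an absorbed vertex $c$ strictly inside the window $u_p\cdots u_q$ of a surviving cycle $C'$. By (N1), $c$ dominates all of $C'$ or is dominated by all of $C'$. Then $C'$ links $c$ to $u_q$, or $u_p$ to $c$, although it is stuck. So the windows of surviving cycles remain intact.

An attempt on a solvable instance succeeds. Indeed, by Lemma \ref{lem:cut}(b), Step 1 succeeds and every new cycle with its window is solvable. By repeated use of Lemma \ref{lem:split}, each surviving new cycle has a solvable piece. By Theorem \ref{thm:equiv}, its signature is not in $\mathcal B$.

A round begins with an attempt on $(D,x,y)$. If this fails, we report that there is no solution. If at any time the factor has no cycle, we output its path. Otherwise we choose a cycle $C$ and try all admissible $v$, continuing with the first successful attempt. If all attempts fail, then $I(C,i,j)$ is unsolvable, since the second vertex of a solution would have given a successful attempt. We add the stored signature to $\mathcal B$ and begin a new round.

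Both possible outputs are therefore correct. Each successful attempt after the first lowers the total number of arcs in the cycles and their windows, so a round takes polynomial time. Each round except the last adds a new signature to $\mathcal B$. By Theorem \ref{thm:count}, there are $n^{O(1)}$ rounds.
\end{proof}

\end{document}
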